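# A one-inequality proof of optimal LP rounding for edge-colored clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldt (ICML 2023) proved that the natural linear program for minimum edge-colored clustering, with $k$ colors and edges of size at most $r$, can be rounded within the optimal factor $\min\{2-\frac2k,\,2-\frac2{r+1}\}$. His proof uses three threshold distributions, and its graph case rests on dual certificates for 46 auxiliary linear programs. He asked for a simpler proof. We prove the whole theorem in half a page, using one distribution and the fact that $(N-r)(N-r-1)\ge0$ for every integer $N$. A short supplement recovers the guarantees for his three original distributions, also without auxiliary linear programs.

## 1. Introduction

An instance of MinECC is a hypergraph $(V,E)$ in which each edge $e$ has a weight $w_e\ge0$, a color $\ell(e)\in[k]$, and at most $r$ vertices. Throughout, $k,r\ge2$ are integers. A coloring $V\to[k]$ *satisfies* $e$ if every vertex of $e$ receives the color $\ell(e)$. The goal is to minimize the total weight of unsatisfied edges.

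The canonical relaxation assigns a probability vector $p_v$ on $[k]$ to each vertex:

$$
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_{e}w_ex_e\\
\text{subject to}\quad&\textstyle p_v(i)\ge0,\quad \sum_{i}p_v(i)=1&&(v\in V),\\
&1-p_v(\ell(e))\le x_e\le1&&(v\in e\in E).
\end{aligned}
\tag{LP}
$$

This is the LP of [8] under the substitution $p_v(i)=1-x_v^i$. For $0\le a<\frac12$, consider the following rounding.

> **Round($a$).** Choose $t$ uniformly from $(a,\frac12)$ and, independently, a uniformly random order of the colors. Give each vertex $v$ the first color in its *list* $L_v=\{i:p_v(i)>t\}$, or an arbitrary color if the list is empty.

This is Algorithm 1 of [8] with the interval $I=(\frac12,1-a)$. Rounding with a random threshold and a random order goes back to Călinescu, Karloff and Rabani [2].

### Previous results

Amburg, Veldt and Benson [1] rounded (LP) within $\min\{2-\frac1k,2-\frac1{r+1}\}$. They also obtained a $(2-\frac2k)$-approximation by reduction to node-weighted multiway cut.

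Veldt [8] rounded (LP) within $\min\{2-\frac2k,2-\frac2{r+1}\}$ and gave a matching integrality gap. His upper bound combines three separate analyses:

- Round($\frac14$) achieves $2-\frac2k$.
- Round($\frac13$) achieves $2-\frac2{r+1}$ when $r\ge3$.
- Round($\frac18$) achieves $\frac43$ when $r=2$.

The third is the hard one. Its proof derives a family of inequalities for "color thresholds", reduces the claim to 46 linear programs, and tabulates a dual solution for each. The paper poses a simpler proof as a research problem [8, Appendix C.4].

Short arguments are known for the factor $2-\frac2k$ alone. Chekuri and Madan [4] give one for node-weighted multiway cut, and Han and Veldt [5] give one using Hochbaum's vertex cover rounding [6]. These give no improvement for small $r$. The recent papers [5, 7] refer to [8] for the bound in terms of $r$, and I know of no other proof of it.

### What is new

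**Theorem 1.** *For every feasible solution of (LP) and every edge $e$, Round($0$) leaves $e$ unsatisfied with probability at most*
$$\min\Big\{2-\frac2k,\ 2-\frac2{r+1}\Big\}\cdot x_e .$$

Applying this to an optimal LP solution and summing over the edges gives Veldt's theorem for all weights, all $k$ and all $r$. This includes the factor $\frac43$ for graphs.

The approximation factor and the rounding template are Veldt's. The new contributions are the proof and the fact that one threshold distribution, independent of $k$ and $r$, achieves all the bounds at once.

Section 2 is the complete proof. Section 3 is a supplement that recovers Veldt's guarantees for his own values of $a$. Section 4 recalls why the factor is optimal. No result from the literature is used in the proofs.

## 2. Proof of Theorem 1

Fix an edge $e$, and write $c=\ell(e)$ and $x=x_e$. By feasibility, every $v\in e$ has
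$$p_v(c)\ge1-x\qquad\text{and}\qquad\sum_{i\ne c}p_v(i)\le x.\tag{1}$$

Let $N=N(t)$ be the number of colors other than $c$ in $\bigcup_{v\in e}L_v$, and let
$$K=\mathbf 1[t<x]+\mathbf 1[1-t\le x].$$
The variables $t$ and $1-t$ have density $2$ on the lower and upper halves of $(0,1)$, respectively. Hence
$$\mathbb E K=2x,\qquad \mathbb E N\le\sum_{v\in e}\sum_{i\ne c}2p_v(i)\le2rx.\tag{2}$$

If $t<1-x$, then $c\in L_v$ for all $v\in e$. In that case $e$ is satisfied whenever $c$ precedes the other $N$ colors. So, given $t$, the probability that $e$ is unsatisfied is at most
$$g(t)=\begin{cases}\dfrac N{N+1}&\text{if }t<1-x,\\[6pt] 1&\text{if }t\ge 1-x.\end{cases}$$

We claim that for every $t\in(0,\frac12)$,
$$g\le\Big(1-\frac1k\Big)K\qquad\text{and}\qquad g\le\frac r{r+2}\,K+\frac N{(r+1)(r+2)}.\tag{3}$$
Since $t<1-t$, the second indicator in $K$ never exceeds the first. There are three possibilities.

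- **$K=0$.** Then $x\le t<1-x$. By (1), $N=0$, so $g=0$.
- **$K=2$.** Then $g=1$, and both coefficients of $K$ in (3) are at least $\frac12$.
- **$K=1$.** Then $g=\frac N{N+1}$. The first inequality holds because $N\le k-1$. The second holds because $N$ is an integer and
$$\frac r{r+2}+\frac N{(r+1)(r+2)}-\frac N{N+1}=\frac{(N-r)(N-r-1)}{(r+1)(r+2)(N+1)}\ge0 .$$

Taking expectations in (3) and using (2) gives $\mathbb E g\le(2-\frac2k)x$ and
$$\mathbb E g\le\frac{2rx}{r+2}+\frac{2rx}{(r+1)(r+2)}=\Big(2-\frac2{r+1}\Big)x.\qquad\blacksquare$$

**Remarks.**

1. For graphs, the 46 linear programs are replaced by the line
$$g\le\frac K2+\frac N{12},\qquad\text{so}\qquad\mathbb E g\le x+\frac x3 .$$

2. The second inequality in (3) uses the line that meets the concave function $N/(N+1)$ at $N=r$ and $N=r+1$. The case $K=2$ needs the intercept of this line to be at least $\frac12$. The tangent at $N=r$ has intercept only $\frac49$ when $r=2$. Using the integrality of $N$ raises the intercept to exactly $\frac12$.

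3. The proof uses only the size of the edge under consideration. For each edge $e$, one may therefore replace $r$ by $\max\{2,|e|\}$.

4. Thresholds uniform on half of the unit interval also appear in the multiway cut roundings of [3, 4]. Here, letting $t$ range down to $0$ makes the linear bound (2) sufficient, so the individual values $p_v(i)$ never need to be compared.

## 3. Supplement: the original threshold distributions

We now prove Theorems 3.1, 3.2 and 4.6 of [8] for the exact algorithms stated there.

**Theorem 2.** *For every feasible solution of (LP), Round($a$) leaves each edge $e$ unsatisfied with probability at most $\alpha x_e$ in each of these settings:*

- *(A) $a=\frac14$, $k\ge3$ and $\alpha=2-\frac2k$;*
- *(B) $a=\frac13$, $r\ge3$ and $\alpha=2-\frac2{r+1}$;*
- *(C) $a=\frac18$, $r=2$ and $\alpha=\frac43$.*

*If $k=2$, then Round($\frac14$) applied to an optimal LP solution returns an optimal coloring with probability one.*

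*Proof.* Consider first the last assertion. For $k=2$, Theorem 1 says that the expected cost of Round($0$) is at most the LP optimum. Its output is therefore optimal with probability one, and this remains true after conditioning on $t>\frac14$.

For (A)–(C), keep the notation of Section 2. Let $P$ be the mean of $g$ on $(a,\frac12)$. It suffices to show $P\le\alpha x$.

If $x\le\frac12$, then $g=N/(N+1)$ on all of $(0,\frac12)$, and this is nonincreasing in $t$. So $P$ is at most the mean of $g$ on $(0,\frac12)$, which Section 2 bounds by $\alpha x$. If $\alpha x\ge1$, there is nothing to prove.

Assume therefore that $\frac12<x<1/\alpha$, and put $y=1-x$. In all three settings $1/\alpha\le1-a$, so $a<y<\frac12$.

**Settings (A) and (B).** Put $d=k-1$ in (A) and $d=r$ in (B). Then $\alpha=\frac{2d}{d+1}$ and $d\ge\frac1{1-2a}$.

For $a<t<y$ we have $N\le d$. This is clear in (A). In (B), the list of each vertex of $e$ contains $c$ and has at most two colors, because $t>\frac13$. Also,
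$$\Pr[t\ge y]=\frac{2x-1}{1-2a}\le d(2x-1).$$
Therefore
$$P\le\frac d{d+1}+\frac{\Pr[t\ge y]}{d+1}\le\frac{2dx}{d+1}=\alpha x.$$

**Setting (C).** Here
$$\frac38P=x-\frac12+\int_{1/8}^y\frac N{N+1}\,dt .$$
It suffices to show that the integral is at most $y/2$, since then $\frac38P\le\frac x2$.

Sort the numbers $\min\{y,\max_{v\in e}p_v(i)\}$, for $i\ne c$, as $m_1\ge m_2\ge\cdots$. If necessary, add dummy colors of mass zero so that there are at least three terms. Up to reflection and truncation, these are Veldt's color thresholds. They satisfy
$$m_1\le y,\qquad m_2+m_3\le x,\qquad\sum_jm_j\le2x.\tag{4}$$
The first inequality holds by definition, and the third follows by summing (1) over the vertices of $e$. For the second, two of the top three colors attain their maximum at the same vertex of $e$, and we apply (1) at that vertex. (This pigeonhole idea also appears in [8].)

For $t<y$, we have $N(t)\ge j$ exactly when $t<m_j$. Also $\frac N{N+1}=\sum_{j=1}^N\frac1{j(j+1)}$. Let $q$ be the number of indices $j$ with $m_j>\frac18$, and let $F=\sum_{j=2}^q\frac{m_j}{j(j+1)}$. Then
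$$\int_{1/8}^y\frac N{N+1}\,dt=\sum_{j=1}^q\frac{m_j-\frac18}{j(j+1)}\le\frac y2+F-\frac q{8(q+1)} .$$

It remains to check that $F\le\frac q{8(q+1)}$. For $q\le1$ we have $F=0$. For $q\in\{2,3\}$, the right side is at least $\frac1{12}$, and (4) gives
$$12F\le2m_2+m_3\le y+x=1.$$
For $q\ge4$, the right side is at least $\frac1{10}$, and (4) gives
$$20F\le\frac{10}3m_2+\frac53m_3+\sum_{j\ge4}m_j\le4m_2+\sum_{j\ge3}m_j\le2y+\sum_{j\ge1}m_j\le2.\qquad\blacksquare$$

## 4. Tightness

For completeness, here is Veldt's integrality gap example [8, Lemma 2.1]. Let $s=\min\{k,r+1\}$. The vertices are the two-element subsets of $[s]$. For each $i\in[s]$ there is a unit-weight edge of color $i$, consisting of the $s-1\le r$ pairs that contain $i$.

Any two edges meet and have different colors, so every coloring costs at least $s-1$. Setting $p_{\{i,j\}}(i)=p_{\{i,j\}}(j)=\frac12$ and every $x_e=\frac12$ gives a feasible LP solution of value $s/2$. The ratio is $2-\frac2s$, which is the factor in Theorem 1. The integrality gap of (LP) is therefore exactly $\min\{2-\frac2k,2-\frac2{r+1}\}$.
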